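# The Minkowski Inequality with Hidden Area

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a sharp extension of the Minkowski inequality in $\mathbb R^{n+1}$, $n\ge 25$, which counts area hidden inside a domain. The hidden area may be any varifold, and no bound on diameter, density or topology is required. The proof combines a translating solution of an inverse curvature flow with a Monge–Ampère equation.

We give two applications. The first is a sharp isoperimetric inequality for minimal hypersurfaces contained in a given domain. The second is the Minkowski inequality for hypersurfaces with arbitrary pockets behind small openings. The conjecture for all mean-convex hypersurfaces is not settled here.

## 1. Introduction

The Minkowski inequality for a closed convex hypersurface $\Sigma\subset\mathbb R^{n+1}$ reads
$$\int_\Sigma H\ \ge\ \Phi(|\Sigma|),\qquad \Phi(a):=n|\mathbb S^n|^{\frac1n}a^{\frac{n-1}{n}}. \tag{1.1}$$
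It is conjectured to hold for every mean-convex $\Sigma$; see [4, 18]. Inverse mean curvature flow proves it whenever the flow exists for all time and becomes round. Guan and Li [9] used this for star-shaped hypersurfaces, and Harvie [10] for a class of rotationally symmetric ones. The weak flow of Huisken and Ilmanen [11] reaches all outward minimizing domains. For a general domain, Agostiniani, Fogagnolo and Mazzieri [1] proved that $\int_{\partial\Omega}|H|\ge\Phi(\mathcal A(\Omega))$. Here $\mathcal A(\Omega)$ is the least perimeter of a bounded set containing $\Omega$.

These methods do not see area that lies behind the outward minimizing hull. In $\mathbb R^3$ this difficulty was recently overcome by Li and Li [12], Fogagnolo and Mazzieri [7], and Luo and Wei [13]. The last two papers bound the hidden area by means of the circumradius, which Topping's mean-width estimate [17] controls. For $n\ge3$ the total mean curvature does not control the circumradius, and [7] leaves the problem open. Brendle's inequality [2] counts all of the area, but its constant is that of a flat disk rather than a sphere.

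We show that hidden area can be counted with the constant of the sphere and without the circumradius. For an $n$-varifold $V$, let $|V|$ be its mass and put
$$\|\delta V\|=\sup\Big\{\int\operatorname{div}_PX\,dV(x,P):\ |X|\le1\Big\}.$$
For a compact hypersurface $S$, these are $|S|$ and $\int_S|H|+|\partial S|$. We write $\mathcal M(\Omega)=\int_{\partial\Omega}\max(H,0)$.

**Theorem 1.1 (Minkowski Inequality with Hidden Area).** *Let $n\ge25$, let $\Omega\subset\mathbb R^{n+1}$ be a nonempty bounded open set with smooth boundary, and let $V$ be an $n$-varifold supported in $\overline\Omega$. Then*
$$\mathcal M(\Omega)+\|\delta V\|\ \ge\ \Phi\Big(\mathcal A(\Omega)+\frac n{n-1}|V|\Big). \tag{1.2}$$

The case $V=0$ recovers the inequality of [1], and balls give equality. The coefficient $\frac n{n-1}$ is also optimal. Indeed, if $\Omega$ is a ball and $V$ is an equatorial disk of multiplicity $t$, the two sides of (1.2) agree to first order in $t$.

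Our first application concerns minimal hypersurfaces. Let $\bar r(\Omega)$ be the largest positive root of
$$r\,\mathcal M(\Omega)-(n-1)\mathcal A(\Omega)=|\mathbb S^n|r^n .$$
This root exists, is at most $(\mathcal M(\Omega)/|\mathbb S^n|)^{1/(n-1)}$, and equals the radius when $\Omega$ is a ball.

**Corollary 1.2 (Isoperimetric Inequality in a Container).** *Let $n\ge25$. Every compact immersed hypersurface $S\subset\overline\Omega$ satisfies*
$$n|S|\le\bar r(\Omega)\Big(|\partial S|+\int_S|H|\Big).$$
*Equality holds for free boundary minimal hypersurfaces of a ball. In particular, every closed immersed $\Sigma\subset\overline\Omega$ with $|\Sigma|\ge|\mathbb S^n|\bar r(\Omega)^n$ satisfies $\int_\Sigma|H|\ge\Phi(|\Sigma|)$.*

The classical form of this estimate has the circumradius in place of $\bar r$, and the circumradius can be arbitrarily larger.

The second application allows a pocket of any shape behind a small opening.

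**Corollary 1.3 (Hypersurfaces with Pockets).** *Let $n\ge25$ and let $\Omega$ be outward minimizing. Remove from $\partial\Omega$ an open set $\Pi$ with smooth boundary. Attach in its place any compact immersed hypersurface $S\subset\overline\Omega$ with $\partial S=\partial\Pi$, so as to form a smooth closed hypersurface $\Sigma$ of area $|\mathbb S^n|r^n$. Then*
$$\int_\Sigma|H|\ \ge\ \Phi(|\Sigma|)+\frac{9}{10r}|S|-\Big(|\partial\Pi|+\int_\Pi H\Big).$$
*Thus the Minkowski inequality holds whenever $|\partial\Pi|+\int_\Pi H\le 9|S|/(10r)$.*

These results fall short of the full conjecture in two ways. First, the hidden part of a general hypersurface is a difference of two varifolds, namely the hypersurface minus the boundary of its hull, whereas our proof needs $V\ge0$. Second, for $3\le n\le24$ we obtain only a non-sharp version of (1.2); see Remark 6.1.

Several ingredients have earlier sources. Translating graphs in one higher dimension are the elliptic regularization of [11], and Trudinger [18] used graphs of prescribed curvature to study quermassintegrals. The combination of optimal transport with positivity of the Newton tensor is due to Chang and Wang [5], and we use it together with Reilly's formula [15]. Testing a positive stress tensor against a transport potential follows Serre [16]. Our contribution is to let the transported measure depend on the potential itself, so that one equation accounts for both the boundary and the hidden area.

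The paper is organized as follows. Section 2 contains two lemmas on matrices. In Section 3 we enclose $\Omega$ by a 2-convex graph, and in Section 4 we derive an inequality for convex functions from it. Section 5 constructs the convex function we need. Theorem 1.1 is proved in Section 6 and the corollaries in Section 7. The appendix proves the existence of the graph.

## 2. Properties of Positive Matrices

Let $B$ be a nonnegative symmetric $(n+1)\times(n+1)$ matrix with eigenvalues $b_1\le\dots\le b_{n+1}$. Write $\sigma_j(B)$ for its elementary symmetric functions, and put $P_j(B)=b_1+\dots+b_j$. The trace of $B$ on any $j$-plane is at least $P_j(B)$.

**Lemma 2.1.** *Let $n\ge3$, $B>0$, $v\ge0$ and $t\ge vP_n(B)$. Suppose that*
$$2\sigma_2(B)+t\le n(n+1)\det B. \tag{2.1}$$
*Then*
$$P_{n-1}(B)\ge(n-1)\binom{n+1}2^{-\frac1{n-1}}, \tag{2.2}$$
$$2\sigma_2(B)\ge n\sigma_1(B), \tag{2.3}$$
$$2\sigma_2(B)-n\sigma_1(B)+t\ge\frac{n^2}{n-1}\,v. \tag{2.4}$$

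*Proof.* Since $\sigma_2\ge b_nb_{n+1}$, (2.1) gives $b_1\cdots b_{n-1}\ge\binom{n+1}2^{-1}$. The arithmetic–geometric mean inequality yields (2.2).

Put $E_j=\sigma_j/\binom{n+1}j$. By (2.1), $E_{n+1}\ge E_2$. Newton's inequalities give $E_{n+1}/E_2\le(E_2/E_1)^{n-1}$. Hence $E_2\ge E_1$, which is (2.3).

For (2.4), put $\beta=\frac n{n-1}$ and $p=P_n/n$. Since $\frac{n^2}{n-1}v\le\beta t/p$, it suffices to show that
$$2\sigma_2-n\sigma_1+(1-\beta/p)\,t\ge0 .$$
If $p\ge\beta$, this follows from (2.3). If $p<\beta$, the left side decreases in $t$, so we may take $t=n(n+1)\det B-2\sigma_2$. With $D=b_1\cdots b_n$, the left side then equals
$$\beta\Big\{(n+1)\,b_{n+1}\Big[1-D\Big(\frac np-(n-1)\Big)\Big]-\frac1p\sum_{i=1}^n(b_i-p)^2\Big\}.$$
The arithmetic–geometric mean inequality gives $\frac np-(n-1)\le p^{-n}$. Put $a_i=b_i/p$ and $a=a_n\ge1$, so that $\sum_{i\le n}a_i=n$. Since $b_{n+1}\ge pa$, it remains to prove
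$$(n+1)\,a\Big(1-\prod_{i\le n}a_i\Big)\ge\sum_{i\le n}(a_i-1)^2. \tag{2.5}$$

Let $x=\frac1{2a}\sum(a_i-1)^2$. Then $x\le n/2$, because $\sum a_i^2\le na$. For $0<s\le a$ we have $\log s\le s-1-\frac{(s-1)^2}{2a}$, and so $\prod a_i\le e^{-x}$. The concave function $(n+1)(1-e^{-x})-2x$ vanishes at $0$. It is nonnegative at $n/2$, since $e^{n/2}\ge n+1$. This proves (2.5). ∎

**Lemma 2.2.** *For a fixed symmetric matrix $\mathcal T\ge0$, the function*
$$B\mapsto\frac{2\sigma_2(B)+\mathcal T:B}{\det B}$$
*is convex and nonincreasing on positive definite matrices.*

*Proof.* The quotient $\sigma_2/\det$ is a sum of products of reciprocals of eigenvalues. It is therefore a symmetric, convex and nonincreasing function of the eigenvalues, and hence convex and nonincreasing in $B$.

By linearity it remains to treat $\mathcal T=e\otimes e$ with $|e|=1$. In that case $B(e,e)/\det B=1/\det B'$, where $B'$ is the quadratic form $\xi\mapsto\min_sB(\xi+se,\xi+se)$ on $e^\perp$. The form $B'$ is concave and nondecreasing in $B$, while $1/\det$ is convex and nonincreasing. ∎

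## 3. A Two-Convex Enclosure

For a function $u$ on a domain of $\mathbb R^{n+1}$, put
$$W=\sqrt{1+|Du|^2},\qquad\theta=1/W,\qquad\mathbf n=(Du,-1)/W .$$
Let $A=A[u]$ be the second fundamental form of the graph with respect to $\mathbf n$, and let $z$ be the height. In Sections 3 and 4, $H$ denotes $\sigma_1(A)=\operatorname{div}(Du/W)$. On the graph,
$$\nabla^2z=\theta A,\qquad\nabla\theta=-A\nabla z,\qquad|\nabla z|^2=1-\theta^2. \tag{3.1}$$
The cone $\Gamma_2=\{\sigma_1>0,\ \sigma_2>0\}$ consists of the matrices with $|A|<\operatorname{tr}A$.

Let $d$ be the signed distance to $\partial\Omega$, positive outside and smooth on $\{|d|\le d_0\}$. Choose $R$ with $\{d\le d_0\}\subset\mathbb B_R$, the ball of radius $R$ about the origin. Fix $0<\delta\le1/100$. Also fix a large $\Lambda$, exceeding the absolute mean curvature of the parallel hypersurfaces $\{d=s\}$ for $0\le s\le d_0$.

For small $\varepsilon>0$ we take the obstacle $\psi=g(d)$, where $g$ is smooth, $0\le g'\le\Lambda/\varepsilon$, and:

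- $g=0$ on $(-\infty,0]$, and $g$ is convex on $[0,\varepsilon^2]$;
- $g'=\Lambda/\varepsilon$ from $\varepsilon^2$ until $g$ reaches $4\delta/\varepsilon$;
- $g=8\delta/\varepsilon$ on $[d_0,\infty)$.

**Proposition 3.1 (Existence).** *For all small $\varepsilon$ there is $u\in C^{1,1}(\overline{\mathbb B}_{2R})$ with*
$$\frac\delta\varepsilon\Big(\frac{|x|^2}{R^2}-1\Big)\le u\le\psi,\qquad|Du|\le\frac\Lambda\varepsilon,$$
*such that almost everywhere $A\in\Gamma_2$ and $\sigma_2(A)\ge\varepsilon WH$. Equality holds almost everywhere on $\{u<\psi\}$.*

The proof is in the appendix. Away from the obstacle, the graph is a translating solution of the flow with speed $\sigma_1/\sigma_2$.

Let $d\mu=\varepsilon W\,dx$, which is $\varepsilon$ times the area measure of the graph. Its total mass is bounded independently of $\varepsilon$. A function of one variable appearing under an integral is evaluated at $\varepsilon u$. Note that $\varepsilon u\le0$ on $\Omega$ and $\varepsilon u\ge3\delta$ on $\partial\mathbb B_{2R}$.

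**Proposition 3.2 (Area and Mean Curvature).** *Let $\varphi\in C_c^\infty((0,3\delta))$ be nonnegative with integral one. Then*
$$\int\varphi\,d\mu\ge\mathcal A(\Omega),\qquad\int\varphi H\,d\mu\le e^{6\delta}\mathcal M(\Omega)+O(\varepsilon).$$

*Proof.* For $0<s<3\delta$, the set $\{\varepsilon u<s\}$ contains $\Omega$ and is compactly contained in $\mathbb B_{2R}$. Since $W\ge|Du|$, the first inequality follows from the coarea formula.

Let $\Xi\ge0$ be smooth and vanish near $[3\delta,\infty)$. Put $T_1=HI-A$ and $\tau=T_1(\nabla z,\nabla z)$. The Codazzi equation and (3.1) give $\operatorname{div}(T_1\nabla z)=2\sigma_2(A)\theta$. Hence
$$\int2\sigma_2(A)\,\Xi\,dx=-\int\Xi'\tau\,d\mu. \tag{3.2}$$
This identity extends to $C^{1,1}$ functions by mollification.

By (3.1) we also have $H-\tau=2\theta^2H-\operatorname{div}(\theta\nabla z)$. Moreover $\theta\,d\mu=\varepsilon\,dx$ and $\int_{\mathbb B_{2R}}H\,dx\le|\partial\mathbb B_{2R}|$. Therefore
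$$\int\Xi'(H-\tau)\,d\mu=O(\varepsilon). \tag{3.3}$$

Now consider the contact set $\mathcal C=\{u=\psi\}\cap\{\varepsilon u<3\delta\}$, on which $A[u]=A[\psi]$ almost everywhere. The eigenvalues of $A[\psi]$ are $j'$ and $j\kappa_1,\dots,j\kappa_n$. Here $j=g'/\sqrt{1+g'^2}$, and the $\kappa_i$ are the principal curvatures of the parallel hypersurface.

Where $d\le0$, we have $A[\psi]=0\notin\Gamma_2$. Where $d\ge\varepsilon^2$ and $\varepsilon\psi<3\delta$, we have $\sigma_1(A[\psi])<\Lambda$, whereas $H\ge\sigma_2(A)/H\ge\varepsilon W>\Lambda$. So, up to a null set, $\mathcal C\subset\{0<d<\varepsilon^2\}$. In this layer,
$$2\sigma_2(A[\psi])\le(j^2)'\max\Big(\sum\kappa_i,0\Big)+C .$$
Since $j^2$ increases from $0$ to at most $1$, integration in normal coordinates gives
$$\int_{\mathcal C}2\sigma_2(A)\,dx\le\mathcal M(\Omega)+O(\varepsilon^2).$$

Off the contact set, $2\sigma_2(A)\,dx=2H\,d\mu$. Combining these facts with (3.2) and (3.3), we obtain
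$$\int(-\Xi'-2\Xi)H\,d\mu\le\mathcal M(\Omega)\max_{[0,3\delta]}\Xi+O(\varepsilon).$$
Take $\Xi(s)=\int_s^\infty\varphi(t)e^{2(t-s)}dt$. Then $-\Xi'-2\Xi=\varphi$, and $\Xi\le e^{6\delta}$ on $[0,3\delta]$. ∎

The functions $\varepsilon u$ are uniformly bounded and uniformly Lipschitz. We fix a sequence $\varepsilon\to0$ along which they converge uniformly to a function $U$. Then $U\le0$ on $\overline\Omega$ and $U\ge3\delta$ on $\partial\mathbb B_{2R}$.

## 4. An Inequality for Convex Functions

For $\varphi$ as in Proposition 3.2, put $\Psi(s)=\int_s^\infty\varphi$. We extend $\Psi(U)$ by zero outside $\mathbb B_{2R}$.

**Theorem 4.1.** *Suppose that $\operatorname{spt}\varphi\subset(0,s_1)$ with $s_1\le3\delta$. Let $f$ be smooth and convex on $\mathbb R^{n+1}$, with $|Df|\le1$, and put $B=D^2f$. If $0\le c\le\frac43P_{n-1}(B)$ on $\{U\le s_1\}$, then*
$$e^{6\delta}\mathcal M(\Omega)\ \ge\ c\,\mathcal A(\Omega)+\int\Psi(U)\big(2\sigma_2(B)-c\,\sigma_1(B)\big)dx. \tag{4.1}$$

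*Proof.* Regard $f$ as a function on $\mathbb R^{n+2}$ independent of $z$. Along the graph of $u$, write $Y=Df=Y^\top+y\mathbf n$, and let $b$ be the restriction of $D^2f$ to the tangent space. Define $q$, $w$ and $\alpha\in[0,\pi/2]$ by
$$q=|Y^\top|^2=\sin^2\alpha,\qquad w=\cos\alpha .$$
Then $|y|\le w$. Let $e$ be a unit tangent vector with $Y^\top=\sqrt q\,e$. We have
$$\operatorname{div}Y^\top=\operatorname{tr}b-yH,\qquad\nabla q=2(b-yA)Y^\top,$$
$$\nabla y\cdot Y^\top=B(Y^\top,\mathbf n)+qA(e,e).$$
We also introduce
$$\mathcal R:=\mathbf n\cdot(\Delta f\,Y-BY)=y\operatorname{tr}b-B(Y^\top,\mathbf n).$$

Put
$$\gamma(q)=\frac\alpha{\sin\alpha}+\cos\alpha,\qquad\ell=\frac\alpha{\sin\alpha}-\cos\alpha .$$
The function $\gamma$ is $C^1$ on $[0,1]$, with $2q\gamma'=-\ell$ and $\gamma=\ell+2w$. Expanding the divergence gives, almost everywhere,
$$\begin{aligned}H-\mathcal R+\operatorname{div}\big((\gamma-y)Y^\top\big)={}&\ell\big(\operatorname{tr}b-b(e,e)\big)+2(w-y)\operatorname{tr}b\\&+(q-y\ell)\big(H-A(e,e)\big)+(w-y)^2H.\end{aligned} \tag{4.2}$$

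The second line of (4.2) is nonnegative. Indeed, $A\in\Gamma_2$ gives $H\ge|A|$, and
$$q-y\ell\ge q-w\ell=1-\alpha\cot\alpha\ge0 .$$

For the first line, note that $\operatorname{tr}b-b(e,e)$ is the trace of $B\oplus0$ on an $n$-plane of $\mathbb R^{n+2}$. Hence
$$\operatorname{tr}b\ge\operatorname{tr}b-b(e,e)\ge P_{n-1}(B).$$
Furthermore, $\ell\ge\frac43(1-w)$. This is equivalent to $3\alpha-4\sin\alpha+\sin\alpha\cos\alpha\ge0$, whose left side vanishes at $0$ and has derivative $2(1-\cos\alpha)^2$. So the right side of (4.2) is at least $\frac43P_{n-1}(B)(1-y)$. For small $\varepsilon$, this is at least $c(1-y)$ on the support of $\varphi(\varepsilon u)$.

Multiply (4.2) by $\varphi$ and integrate with respect to $\mu$. The divergence term contributes $O(\varepsilon)$, because $|\nabla\varphi(\varepsilon z)|\le C\varepsilon$. Thus
$$\int\varphi H\,d\mu\ge\int\varphi\mathcal R\,d\mu+c\int\varphi(1-y)\,d\mu-O(\varepsilon).$$
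Since $\mathbf n\,d\mu=\varepsilon(Du,-1)\,dx$ and $\operatorname{div}(\Delta f\,Df-B\,Df)=2\sigma_2(B)$, integration by parts in $\mathbb R^{n+1}$ gives
$$\int\varphi\mathcal R\,d\mu=\int\Psi(\varepsilon u)\,2\sigma_2(B)\,dx,\qquad\int\varphi y\,d\mu=\int\Psi(\varepsilon u)\,\sigma_1(B)\,dx .$$
Apply Proposition 3.2 and let $\varepsilon\to0$. ∎

Fix $\varphi_1$ supported in $(0,\delta)$ and $\varphi_2$ supported in $(2\delta,3\delta)$. Put $\chi_i=\Psi_i(U)$. Then:

- $\chi_1=1$ on a neighborhood of $\overline\Omega$, and $\operatorname{spt}\chi_1\subset\{U\le\delta\}$;
- $\chi_2=1$ on the open set $\{U<2\delta\}$.

Theorem 4.1 with $c=0$ shows that every smooth convex $f$ with $|Df|\le1$ satisfies
$$\int2\sigma_2(D^2f)\,\chi_2\,dx\le e^{6\delta}\mathcal M(\Omega). \tag{4.3}$$

## 5. A Monge–Ampère Subsolution

Let $\rho$ be a mollifier with support so small that
$$v(x)=\int\rho(x-x')\,dV(x',P),\qquad\mathcal T(x)=\int\rho(x-x')\,P\,dV(x',P)$$
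are supported in $\{\chi_1=1\}$. Here a plane $P$ is identified with its orthogonal projection. We have $\int v=|V|$, and $\mathcal T:B\ge vP_n(B)$ for all $B\ge0$. Testing the first variation of $V$ with a mollification of $Df$ gives
$$\int\mathcal T:D^2f\le\|\delta V\| \tag{5.1}$$
for every convex $1$-Lipschitz function $f$.

**Theorem 5.1.** *Suppose that $e^{6\delta}\mathcal M(\Omega)+\|\delta V\|<n|\mathbb S^n|$. Then there is a smooth convex $f$ on $\mathbb R^{n+1}$ with $|Df|\le1$ whose Hessian $B$ satisfies*
$$B>0,\qquad2\sigma_2(B)+\mathcal T:B\le n(n+1)\det B\qquad\text{on }\{U\le\delta\}. \tag{5.2}$$

*Proof.* Let $\mathcal X$ be the set of convex $1$-Lipschitz functions with $f(0)=0$. It is convex, and compact under locally uniform convergence. For $f\in\mathcal X$, define the distribution
$$2\sigma_2[f]=\partial_i\partial_j(f_if_j)-\Delta|Df|^2 .$$
For smooth $f$ this equals $2\sigma_2(D^2f)$. Convergence in $\mathcal X$ implies convergence of gradients in $L^2_{\rm loc}$. So $\sigma_2[f]$ is a nonnegative measure that depends weakly continuously on $f$. By mollification and Fatou's lemma, it dominates $\sigma_2(B)\,dx$, where $B$ is the almost everywhere defined Hessian of $f$.

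For $\eta>0$, put
$$\mathsf m[f]=2\chi_2\,\sigma_2[f]+\mathcal T:D^2f+\eta\chi_2\,dx .$$
These measures are nonzero, have support in a fixed compact set, and depend weakly continuously on $f$. By (4.3) and (5.1), we can fix $\eta$ so small that their masses are less than
$$n|\mathbb S^n|=n(n+1)|\mathbb B_1| .$$

We use Brenier's theorem [19, Theorem 2.12]. It gives a convex function $h$ on $\mathbb B_1$, unique up to a constant, whose gradient pushes normalized Lebesgue measure forward to the normalization of $\mathsf m[f]$. Define
$$\mathcal Sf(x)=\sup_{|\xi|<1}\big(x\cdot\xi-h(\xi)\big),$$
with the constant chosen so that $\mathcal Sf(0)=0$. The functions $h$ are uniformly Lipschitz. Compactness and uniqueness therefore show that $\mathcal S:\mathcal X\to\mathcal X$ is continuous. By the Schauder–Tychonoff theorem, $\mathcal S$ has a fixed point $f_0$.

For almost every $\xi\in\mathbb B_1$, we have $\xi\in\partial f_0(x)$ exactly when $x=Dh(\xi)$. Hence, for every Borel set $E$,
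$$\kappa\,|\partial f_0(E)|=\mathsf m[f_0](E),\qquad\text{where }\kappa<n(n+1).$$
The absolutely continuous part of the Monge–Ampère measure $E\mapsto|\partial f_0(E)|$ has density $\det B_0$, where $B_0$ is the pointwise Hessian of $f_0$ [14]. Consequently,
$$\kappa\det B_0\ge2\sigma_2(B_0)+\mathcal T:B_0+\eta\qquad\text{a.e. on }\{U<2\delta\}.$$
In particular $B_0>0$ there. The argument for (2.3) also gives $\sigma_1(B_0)\le C\det B_0$.

Let $\mathcal G(x,B)$ be the function in Lemma 2.2 with $\mathcal T=\mathcal T(x)$. Since $\mathcal T$ is Lipschitz,
$$\mathcal G(x,B_0(x'))\le\kappa+C|x-x'|\qquad\text{for a.e. }x'\in\{U<2\delta\}.$$
Let $f=f_0*\rho_\lambda$, where $\rho_\lambda$ is a mollifier at scale $\lambda$. The singular part of $D^2f_0$ is nonnegative, so $D^2f\ge B_0*\rho_\lambda$. For small $\lambda$, Lemma 2.2 and Jensen's inequality give
$$\mathcal G(x,D^2f(x))\le\kappa+C\lambda\le n(n+1)$$
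on the compact set $\{U\le\delta\}$. ∎

## 6. Proof of the Minkowski Inequality with Hidden Area

*Proof of Theorem 1.1.* By scaling, it suffices to show that
$$\mathcal M(\Omega)+\|\delta V\|<n|\mathbb S^n|\quad\Longrightarrow\quad\mathcal A(\Omega)+\frac n{n-1}|V|<|\mathbb S^n| .$$
Choose $\delta$ so small that Theorem 5.1 applies, and let $f$ be the function it provides. At each point of $\{U\le\delta\}$, Lemma 2.1 applies with $t=\mathcal T:B$. By (2.2),
$$\frac43P_{n-1}(B)\ge c_n:=\frac43(n-1)\binom{n+1}2^{-\frac1{n-1}} .$$

The inequality $c_n\ge n$ is equivalent to
$$\log\frac n{n-1}+\frac1{n-1}\log\binom{n+1}2\le\log\frac43 .$$
The left side decreases in $n$. At $n=25$ it is less than $0.282$, while the right side exceeds $0.287$. We may therefore apply Theorem 4.1 with $\varphi=\varphi_1$ and $c=n$.

Add (5.1) to the resulting inequality. Using (2.4) and the fact that $\chi_1=1$ on the supports of $\mathcal T$ and $v$, we find
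$$\begin{aligned}n|\mathbb S^n|&>e^{6\delta}\mathcal M(\Omega)+\|\delta V\|\\&\ge n\mathcal A(\Omega)+\int\chi_1\big(2\sigma_2(B)-n\sigma_1(B)+\mathcal T:B\big)dx\\&\ge n\mathcal A(\Omega)+\frac{n^2}{n-1}|V| .\end{aligned}$$
Dividing by $n$ completes the proof. ∎

**Remark 6.1.** The assumption $n\ge25$ was used only to obtain $c_n\ge n$. For $3\le n\le24$, taking $c=c_n$ proves (1.2) with $\mathcal A(\Omega)$ replaced by $(c_n/n)\mathcal A(\Omega)$.

## 7. Applications

*Proof of Corollary 1.2.* Write $\mathcal M=\mathcal M(\Omega)$ and $\mathcal A=\mathcal A(\Omega)$, and consider the concave function
$$p(r)=r\mathcal M-(n-1)\mathcal A-|\mathbb S^n|r^n .$$
Its maximum on $(0,\infty)$ occurs at $r_0=(\mathcal M/(n|\mathbb S^n|))^{1/(n-1)}$. Theorem 1.1 with $V=0$ says that $p(r_0)\ge0$. So $\bar r$ exists and $\bar r\ge r_0$. The upper bound for $\bar r$ follows from $\mathcal A\ge0$.

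Scale so that $|\partial S|+\int_S|H|=n|S|$. We must show that $\bar r\ge1$. If $\bar r<1$, then $p(1)<0$ and $\mathcal M<n|\mathbb S^n|$. Let $V$ be $S$ with the constant real multiplicity for which
$$\mathcal M+n|V|=n|\mathbb S^n| .$$
Since $\|\delta V\|\le n|V|$, Theorem 1.1 gives
$$(n-1)\mathcal A+n|V|\le(n-1)|\mathbb S^n| .$$
Eliminating $|V|$ yields $p(1)\ge0$, a contradiction.

For a free boundary minimal hypersurface of a ball, equality follows by integrating $\operatorname{div}_Sx=n$. Finally, suppose that $\Sigma$ is closed and $|\Sigma|=|\mathbb S^n|r^n$ with $r\ge\bar r$. Then $\int_\Sigma|H|\ge n|\Sigma|/r=\Phi(|\Sigma|)$. ∎

*Proof of Corollary 1.3.* Since $\Omega$ is outward minimizing, $\mathcal A(\Omega)=|\partial\Omega|$ and $H\ge0$ on $\partial\Omega$. Theorem 1.1 with $V=S$ gives
$$\int_\Sigma|H|+\int_\Pi H+|\partial\Pi|\ge\Phi\Big(|\partial\Omega|+\frac n{n-1}|S|\Big)\ge\Phi\Big(|\Sigma|+\frac{|S|}{n-1}\Big).$$
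On the interval $[\,|\Sigma|,2|\Sigma|\,]$ we have
$$\Phi'\ge2^{-1/n}\,\frac{n-1}r\ge\frac9{10}\cdot\frac{n-1}r .$$
Since $|S|\le|\Sigma|$, the result follows. ∎

## Appendix A. Existence of the Enclosure

We prove Proposition 3.1. Here $\varepsilon$ is small and fixed, and constants may depend on it.

**The regularized equation.** On $\Gamma_2$, the function $F=\sigma_2/\sigma_1$ is concave and homogeneous of degree one, and it tends to zero at the boundary. Its derivative $F'$ is positive definite and bounded. Extend $F$ to all symmetric matrices by
$$\hat F(A)=\inf_{A'\in\Gamma_2}F'(A'):A .$$
Then $\hat F$ is concave, monotone and Lipschitz, and $\{\hat F>0\}=\Gamma_2$.

Let $G$ be the sum of $\eta\operatorname{tr}A$ and a mollification of $\hat F$ at scale $\eta$ by a radial kernel. It is smooth, concave and orthogonally invariant, and
$$\eta I\le G'\le CI,\qquad|G'(A):A-G(A)|\le C\eta,\qquad G(A)\le c_*\operatorname{tr}A, \tag{A.1}$$
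where $c_*>0$ is bounded away from zero and infinity.

Choose a smooth lower obstacle $\psi_-\le\psi$ that equals $-2\delta/\varepsilon$ on $\mathbb B_{5R/2}$ and $8\delta/\varepsilon$ outside $\mathbb B_{3R}$. Since $\Lambda$ is large, we can arrange $|D\psi_-|\le\Lambda/\varepsilon$. Both obstacles descend to a flat torus of side $10R$. With $\beta(s)=\eta e^{s/\eta}$, we solve on this torus
$$G(A[u])=\varepsilon W+\beta(u-\psi)-\beta(\psi_--u). \tag{A.2}$$

**Height and gradient.** Evaluate (A.2) at the maxima of $u-\psi$ and $\psi_--u$. This bounds both penalty terms independently of $\eta$, and hence
$$\psi_--o(1)\le u\le\psi+o(1)\qquad\text{as }\eta\to0 .$$
Since $\beta$ is strictly increasing, the function $u(x+h)-u(x)-\Lambda|h|/\varepsilon$ cannot have a positive maximum in $x$. Thus $|Du|\le\Lambda/\varepsilon$.

The function $\underline u=\frac\delta\varepsilon(|x|^2/R^2-1)$ satisfies $\underline u\le\psi$ on $\mathbb B_{3R}$. Since $\delta\le1/100$ and $\varepsilon$ is small, it also satisfies there
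$$F(A[\underline u])\ge\frac{(n-1)\delta}{\varepsilon R^2W}\ge2\varepsilon W .$$
Comparison gives $u\ge\underline u-o(1)$ on $\mathbb B_{3R}$. On the graph over $\mathbb B_{5R/2}$, the lower penalty and its first two derivatives in $(x,z)$ therefore tend to zero.

**Curvature.** We use the test function of Caffarelli, Nirenberg and Spruck [3]. Let $Q(x,z)$ be the sum of the two penalty terms, with their signs, and put
$$\mathcal L=G^{ij}\nabla_{ij}-\varepsilon\theta^{-2}\nabla z\cdot\nabla .$$
Work in a frame that diagonalizes $A$ at a given point, with $\kappa_1$ the largest eigenvalue. Differentiating (A.2), and using (3.1), concavity and Simons' identity, we get
$$\mathcal L\theta=-\theta\,G^{ii}\kappa_i^2-\nabla Q\cdot\nabla z,$$
$$\mathcal LA_{11}\ge\big(\varepsilon/\theta+G^{ii}\kappa_i\big)\kappa_1^2-\kappa_1G^{ii}\kappa_i^2+\nabla_{11}Q .$$

Put $a=\frac12(1+\Lambda/\varepsilon)^{-1}$, so that $\theta\ge2a$, and let $\zeta(x)$ be a cutoff function. Consider a positive maximum of $\zeta^2\kappa_1/(\theta-a)$. By (A.1) and (A.2), $G^{ii}\kappa_i$ is bounded, and hence so is $\mathcal L\zeta$. The cross terms involving $\nabla\zeta$ are at most
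$$C\zeta^{-1}G^{ii}|\kappa_i|\le\frac a2G^{ii}\kappa_i^2+C\zeta^{-2}.$$
So at the maximum,
$$0\ge\big(\varepsilon/\theta+G^{ii}\kappa_i\big)\kappa_1+\frac a2G^{ii}\kappa_i^2-\frac C{\zeta^2}+\frac{\nabla_{11}Q}{\kappa_1}+\frac{\nabla Q\cdot\nabla z}{\theta-a}. \tag{A.3}$$

Let $\omega=z-\psi(x)$ and $k=-D\omega\cdot\mathbf n$, so that $a|k|\le\frac12$. We have $\nabla_{11}\omega\ge\kappa_1k-C$ and $\nabla\omega\cdot\nabla z=1-k\theta$. Since $\beta''\ge0$, the upper penalty contributes at least
$$\beta'(\omega)\Big(\frac{1-ak}{\theta-a}-\frac C{\kappa_1}\Big)$$
to (A.3). This is nonnegative once $\kappa_1$ is large.

For fixed $\eta$, take $\zeta=1$. The lower penalty contributes a bounded amount, and $G^{11}\ge\eta$. Thus (A.3) bounds $\kappa_1$. By (A.1) and (A.2), $\operatorname{tr}A$ is bounded below, so $|A|$ is bounded.

For fixed $\eta$, the same height, gradient and curvature bounds hold with obstacles $t\psi$ and $t\psi_-$, $0\le t\le1$. At $t=0$ there is a constant solution. The linearized operator is invertible because $\beta'>0$. The Evans–Krylov and Schauder estimates [8, Chapter 17] and the method of continuity now give a smooth solution of (A.2).

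Next take $\zeta$ supported in $\mathbb B_{5R/2}$. There $G^{ii}\kappa_i\ge0$ for small $\eta$, and (A.3) gives $\varepsilon\zeta^2\kappa_1\le C$. Hence the solutions are bounded in $C^{1,1}_{\rm loc}(\mathbb B_{5R/2})$ independently of $\eta$.

**The limit.** Along a sequence $\eta\to0$, the solutions converge locally in $C^1$ to a locally $C^{1,1}$ function $u$ with the stated height and gradient bounds. By stability of viscosity solutions [6], we have $\hat F(A[u])\ge\varepsilon W$ in the viscosity sense, with equality on $\{u<\psi\}$. These relations hold pointwise wherever $u$ is twice differentiable, and hence almost everywhere. Since $\{\hat F>0\}=\Gamma_2$, Proposition 3.1 follows. ∎
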